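\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\PD}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The normal operator in common midpoint SAR]{A Short Proof of the
Decomposition of the Normal Operator in Common Midpoint Radar Imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be the linearized scattering operator of Synthetic Aperture Radar in
the common midpoint geometry. Ambartsoumian, Felea, Krishnan, Nolan and Quinto
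proved that $F^*F$ is a sum of four paired Lagrangian operators. We give a
short proof, with the same hypotheses and the same orders, directly from the
definition of the classes $I^{p,l}$. A change of coordinates in the data makes
the phase of $F^*F$ a polynomial, and the four operators become four copies of
one model integral.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the artifacts produced by backprojection in Synthetic
Aperture Radar (SAR) when the transmitter and the receiver fly apart
symmetrically along a line. The forward operator $F$ is a Fourier integral
operator (FIO) of some order $m$, but its canonical relation is singular above
both coordinate axes, and the standard calculus does not describe $F^*F$ there.
The main theorem of Ambartsoumian, Felea, Krishnan, Nolan and Quinto
\cite{AFKNQ} is that
\begin{equation}\label{main}
F^*F\in I^{2m,0}(\Delta,C_1)+I^{2m,0}(\Delta,C_2)
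+I^{2m,0}(C_1,C_3)+I^{2m,0}(C_2,C_3).
\end{equation}
Here $\Delta$ is the diagonal, the relations $C_j$ come from the reflections in
the two axes and in the origin, and $I^{p,l}$ denotes the paired Lagrangian
classes of \cite{MU,GU}.

Results of this type for monostatic SAR are due to Nolan and Cheney \cite{NC}
and Felea \cite{Felea}, and for the common offset geometry to Krishnan and
Quinto \cite{KQ}. The proof in \cite{AFKNQ}, which is the only proof of
\eqref{main} that we know of, follows the method of \cite{Felea,KQ}. It splits
$F^*F$ into nine terms. Seven of them are smoothing or are covered by the
transverse intersection calculus. For the other two it applies the iterated
regularity criterion of \cite{GrU1}, which requires identities for six
generators of an ideal, derived in prolate spheroidal coordinates. The orders
are then identified in a separate step. The sequel \cite{AFKNQ2}, on unequal
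speeds, also uses iterated regularity.

Our proof has three steps. First, we label the ellipse of constant travel time
by the coefficients of its equation $rx_1^2+x_2^2=q$. Plancherel's theorem in
$q$ then shows that $F^*F$ has the phase
\[
\tau\big(r(x_1-y_1)(x_1+y_1)+(x_2-y_2)(x_2+y_2)\big).
\]
Second, at each point of the support one of the four linear factors is nonzero,
and dividing by it reduces the phase to $\tau(z+\rho uv)$. The four choices of
factor give the four terms of \eqref{main}. Third, a classical Radon transform
takes an integral with this phase to the integral that defines $I^{p,l}$, and
both orders can be read off from its symbol. We use neither iterated regularity
nor a composition theorem for singular FIOs, and we use no result of
\cite{AFKNQ}. The two textbook facts on which we rely are stated in
Section~\ref{sec:facts}.

The ingredients have precedents. Straightening a family of curves by a change
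of variables is an old device in integral geometry \cite{Cormack}, and it has
been applied to conics by Moon \cite{Moon} and Moon and Heo \cite{MH} to obtain
inversion formulas. Polynomial model phases for fold/blowdown relations appear
in the work of Greenleaf and Uhlmann \cite{GrU2} and Felea \cite{Felea}. Paired
Lagrangian distributions are written as inverse Fourier transforms, as in
\eqref{TK} below, by de Hoop, Uhlmann and Vasy \cite[Section~5]{DUV}.

\section{Statement of the main results}

\subsection{The scattering model}
Fix $h>0$, and let $X=\rr^2$ be the ground and $Y=(0,\infty)^2$ the data space.
The distances from $x\in X$ to the antennas at $(\pm s,0,h)$ are
\[
A=\sqrt{(x_1-s)^2+x_2^2+h^2},\qquad B=\sqrt{(x_1+s)^2+x_2^2+h^2}.
\]
With $R(s,x)=A+B$, the forward operator is
\begin{equation}\label{F}
FV(s,t)=\int e^{-\I\omega(t-R(s,x))}a(s,t,x,\omega)V(x)\D x\D\omega,
\qquad a\in S^{m+1/2}.
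\end{equation}
Here $S^\mu$ is the usual symbol class: $\PD_\omega^j\PD_{s,t,x}^\alpha a
=O(\jb{\omega}^{\mu-j})$ locally uniformly in $(s,t,x)$, where
$\jb{\omega}=(1+|\omega|^2)^{1/2}$. We write $S^\mu_c(\Omega)$ for the symbols
in one frequency variable that vanish when the base variables lie outside some
compact subset of $\Omega$.

\subsection{Cutoffs on the data}
As in \cite{AFKNQ}, the amplitude includes two cutoffs. One makes $F^*F$ well
defined, and the other removes the echo of the midpoint $x=0$. All we need is
that, for some compact $Y_0\subset Y$ and some $\delta>0$,
\begin{equation}\label{cutoffs}
a(s,t,x,\omega)=0\quad\text{unless}\quad (s,t)\in Y_0\ \text{ and }\
\big|t-2\sqrt{s^2+h^2}\big|\ge\delta .
\end{equation}
(In \cite{AFKNQ}, $\delta=20\epsilon^2/h$.) We assume \eqref{F} and
\eqref{cutoffs} throughout.

Both of the following theorems are from \cite{AFKNQ}. The description of the
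projections in the first is not needed for the second. We include it because
it takes only a few lines in our coordinates.

\begin{theorem}\label{thm:F}
The operator $F$ is an FIO of order $m$ with canonical relation
\[
C=\{(s,R,\omega\PD_sR,-\omega;\,x,-\omega\nabla_xR):
s>0,\ x\ne0,\ \omega\ne0\},
\]
on which $(s,x,\omega)$ are global coordinates. The projections
$\pi_L:C\to T^*Y$ and $\pi_R:C\to T^*X$ drop rank simply by one on the disjoint
hypersurfaces $\Sigma_1=\{x_2=0\}$ and $\Sigma_2=\{x_1=0\}$, and have full rank
elsewhere. Along $\Sigma_1\cup\Sigma_2$, $\pi_L$ is a fold and $\pi_R$ is a
blowdown.
\end{theorem}

Let $\Delta,C_1,C_2,C_3$ be the relations $\{(x,\xi;Lx,L\xi):\xi\ne0\}$ for
\begin{equation}\label{L}
Lx=x,\qquad (x_1,-x_2),\qquad(-x_1,x_2),\qquad -x,
\end{equation}
respectively. As usual, we identify an operator with its kernel, and a
canonical relation with the Lagrangian obtained by changing the sign of the
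second covector. These four relations are then the conormal bundles of the
planes $\{y=Lx\}\subset X\times X$. Zero sections are always removed.

\begin{theorem}\label{thm:main}
The normal operator $F^*F$ belongs to
\[
I^{2m,0}(\Delta,C_1)+I^{2m,0}(\Delta,C_2)
+I^{2m,0}(C_1,C_3)+I^{2m,0}(C_2,C_3).
\]
\end{theorem}

\section{Preliminaries}

\subsection{Folds, blowdowns and $I^{p,l}$ classes}
A map $f$ between manifolds of equal dimension \emph{drops rank simply by one}
on $\Sigma=\{\det df=0\}$ if $df$ has corank one and $d(\det df)\neq0$ there.
It is then a \emph{fold} if $\ker df$ is transversal to $\Sigma$, and a
\emph{blowdown} if $\ker df$ is tangent to $\Sigma$.

The pairs in Theorem~\ref{thm:main} meet in codimension two, so we state the
definition of Guillemin and Uhlmann \cite{GU} for arbitrary codimension $k$;
see also \cite[Section~5]{DUV}. Write $Z=(Z',Z'')\in\rr^k\times\rr^{n-k}$, with
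dual variables $\zeta=(\zeta',\zeta'')$. The model pair is
\[
\wt\Lambda_0=N^*\{Z=0\},\qquad \wt\Lambda_1=N^*\{Z''=0\}.
\]

\begin{definition}\label{def:model}
The class $I^{p,l}(\wt\Lambda_0,\wt\Lambda_1)$ consists of the distributions
that are equal, modulo smooth functions, to
\begin{equation}\label{GUform}
\int e^{\I((Z'-\nu)\cdot\zeta'+Z''\cdot\zeta''+\nu\cdot\sigma)}
c(Z,\nu,\zeta,\sigma)\D\sigma\D\nu\D\zeta,\qquad \nu,\sigma\in\rr^k,
\end{equation}
where $c$ is smooth and, locally uniformly in $(Z,\nu)$,
\begin{equation}\label{product}
\PD_{Z,\nu}^\alpha\PD_\zeta^\beta\PD_\sigma^\gamma c
=O\big(\jb{\zeta}^{p-\frac n4+\frac k2-|\beta|}
\jb{\sigma}^{l-\frac k2-|\gamma|}\big).
\end{equation}
\end{definition}

\begin{definition}\label{def:Ipl}
Let $\Lambda_0,\Lambda_1$ be conic Lagrangians that meet cleanly in codimension
$k$. The class $I^{p,l}(\Lambda_0,\Lambda_1)$ consists of the locally finite
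sums $K_0+K_1+\sum_jE_jf_j$. Here
$K_0\in I^{p+l}(\Lambda_0\setminus\Lambda_1)$,
$K_1\in I^p(\Lambda_1\setminus\Lambda_0)$,
$f_j\in I^{p,l}(\wt\Lambda_0,\wt\Lambda_1)$, and $E_j$ is an FIO of order zero
associated to a canonical transformation between open cones that takes
$(\wt\Lambda_0,\wt\Lambda_1)$ to $(\Lambda_0,\Lambda_1)$.
\end{definition}

Every such class contains the smooth functions. Its elements have order $p+l$
on $\Lambda_0\setminus\Lambda_1$ and order $p$ on
$\Lambda_1\setminus\Lambda_0$, which is the normalization used in \cite{AFKNQ}.
We only need $n=4$, $k=2$, $l=0$. In that case \eqref{product} asks for order
$p$ in $\zeta$ and order $-1$ in $\sigma$.

\subsection{Two standard facts}\label{sec:facts}
\begin{enumerate}[(i)]
\item \emph{Wavefront sets} \cite[Theorems 8.1.9 and 8.2.12]{H}. Let
$\Phi(y,\rho)$ be smooth and real with $d_y\Phi\neq0$, and let
$b\in S^\mu_c(\rr^n\times\rr)$. The wavefront set of
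$\int e^{\I\tau\Phi}b\D\rho\D\tau$ is contained in the set of
$(y,\tau d_y\Phi)$ with $\tau\ne0$, $\Phi=\PD_\rho\Phi=0$ and $(y,\rho)$ in the
base support of $b$.

\item \emph{Elliptic parametrices} \cite[Section 25.3]{H}. Let $T$ be an FIO of
order zero on $\rr^n$, and let $\chi:\Omega\to\wt\Omega$ be a canonical
transformation between open cones. Suppose that the part of the canonical
relation of $T$ lying over $\Omega$ or over $\wt\Omega$ is the graph of $\chi$,
and that $T$ is elliptic there. If $K\in\mathcal E'$ and $WF(K)\subset\Omega$,
then $K-ETK$ is smooth for some FIO $E$ of order zero, associated to
$\chi^{-1}$, with compactly supported kernel.
\end{enumerate}
Identities between oscillatory integrals are understood in the usual way: one
cuts off the amplitude at large frequency and passes to the limit in
$\mathcal D'$.

\section{Analysis of the forward operator $F$}

Let $Y_+=\{(s,t)\in Y:t>2\sqrt{s^2+h^2}\}$, and set
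\[
r=1-\frac{4s^2}{t^2},\qquad q=\frac{t^2}{4}-s^2-h^2,\qquad
Q(r,x)=rx_1^2+x_2^2 .
\]
The map $(s,t)\mapsto(r,q)$ is a diffeomorphism of $Y_+$ onto
$(0,1)\times(0,\infty)$, with inverse $t=2\sqrt{(q+h^2)/r}$,
$s=\frac t2\sqrt{1-r}$. We use $(r,q)$ as coordinates on $Y_+$.

\begin{lemma}\label{lem:normal}
The hypersurface $H=\{t=R(s,x),\ x\neq0\}$ is the subset of $Y_+\times X$ given
by $q=Q(r,x)$. Moreover $F=F_0+F_1$, where $F_1$ has a smooth kernel supported
in $Y_0\times X$, and $F_0$ has the kernel
\begin{equation}\label{F0}
\int e^{\I\tau(q-Q(r,x))}a_0(r,q,x,\tau)\D\tau,\qquad
a_0\in S_c^{m+1/2}\big(Y_+\times(X\setminus0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $A^2+B^2=2(|x|^2+s^2+h^2)$ and $B^2-A^2=4sx_1$,
\begin{align*}
\big(t^2-(A+B)^2\big)\big(t^2-(A-B)^2\big)
&=t^4-4t^2(|x|^2+s^2+h^2)+16s^2x_1^2\\
&=4t^2\big(q-Q(r,x)\big).
\end{align*}
The triangle inequality gives $|A-B|\le2s$. Hence, for $t>2s$,
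\begin{equation}\label{kappa}
t-R=\kappa\,(q-Q),\qquad
\kappa=\frac{4t^2}{(t+R)\big(t^2-(A-B)^2\big)},
\end{equation}
and $\kappa$ is smooth and positive. If $t=R$, then $t>2s$, so $r>0$ and
$q=Q\geq0$. Thus either $x\ne0$ and $(s,t)\in Y_+$, or $x=0$ and
$t=2\sqrt{s^2+h^2}$. Together with \eqref{kappa}, this proves the first
assertion.

Since $R\geq2|x|$, it also follows that the points of $\{t=R\}$ allowed by
\eqref{cutoffs} form a compact subset of $Y_+\times(X\setminus0)$. Choose
$\psi\in C_c^\infty(Y_+\times(X\setminus0))$ equal to $1$ near this set, and
let $F_0$ and $F_1$ have the amplitudes $\psi a$ and $(1-\psi)a$. The second
amplitude vanishes near $\{t=R\}$, so integration by parts in $\omega$ shows
that $F_1$ has a smooth kernel. In $F_0$ we substitute $\tau=-\kappa\omega$,
which preserves the symbol class and gives \eqref{F0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
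Since $\nabla_xQ\neq0$ for $x\neq0$, \eqref{F0} is the kernel of an FIO of order
$(m+\frac12)+\frac12-\frac44=m$ associated to $N^*H$. The defining function
$t-R$ of $H$ gives the stated formula for $C$ and its coordinates. The defining
function $q-Q$ gives
\[
C=\{(r,\,rx_1^2+x_2^2,\,-\tau x_1^2,\,\tau;\ x,\,2\tau rx_1,\,2\tau x_2):
0<r<1,\ x\ne0,\ \tau\neq0\}.
\]
Compose $\pi_L$ with the diffeomorphism
$(r,q,\eta,\tau)\mapsto(r,-\eta/\tau,q+r\eta/\tau,\tau)$ of $\{\tau\ne0\}$. For
$\pi_R$, use $\theta=(2\tau r,2\tau)$ as coordinates in place of $(r,\tau)$.
The two projections become
\[
(r,x,\tau)\mapsto(r,x_1^2,x_2^2,\tau),\qquad
(x,\theta)\mapsto(x,x_1\theta_1,x_2\theta_2).
\]
Their determinants are $4x_1x_2$ and $x_1x_2$, which vanish simply because
$x\neq0$. On $\{x_j=0\}$ the kernels of their differentials are spanned by
$\PD_{x_j}$ and $\PD_{\theta_j}$, respectively. The first vector is transversal
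to $\{x_j=0\}$ and the second is tangent to it.
\end{proof}

\section{Analysis of the normal operator $F^*F$}

\begin{proposition}\label{prop:kernel}
There is $a_1\in S_c^{m+1/2}\big((0,1)\times(X\setminus0)\big)$ such that the
kernel of $F^*F$ is, modulo a smooth function,
\begin{equation}\label{N}
N(x,y)=\frac1{2\pi}\int e^{\I\tau(r(x_1^2-y_1^2)+x_2^2-y_2^2)}\,
\overline{a_1(r,x,\tau)}\,a_1(r,y,\tau)\D r\D\tau .
\end{equation}
\end{proposition}

\begin{proof}
Integration by parts in $t$ shows that $F^*$ and $F_0^*$ map $C_c^\infty(Y)$
continuously to $C^\infty(X)$. Hence
$F^*F-F_0^*F_0=F^*F_1+(F_0^*F_1)^*$ has a smooth kernel.

Absorb $|\det\PD(s,t)/\PD(r,q)|^{1/2}$ into $a_0$ and extend $a_0$ by zero.
Then $F_0^*F_0$ is computed with the measure $\mathrm{d}r\D q$ on $\rr^2$. The
Fourier transform of \eqref{F0} in $q$ is $e^{-\I\tau Q(r,x)}a_1(r,x,\tau)$,
where
\[
a_1(r,x,\tau)=\int\Big(\int e^{-\I\lambda q}
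a_0\big(r,q+Q(r,x),x,\tau-\lambda\big)\D q\Big)\D\lambda .
\]
After applying $\PD_\tau^j\PD_{r,x}^\alpha$, the inner integral is
$O(\jb{\lambda}^{-M}\jb{\tau-\lambda}^{m+1/2-j})$ for every $M$. Peetre's
inequality
$\jb{\tau-\lambda}^\mu\le2^{|\mu|}\jb{\tau}^\mu\jb{\lambda}^{|\mu|}$ shows that
$a_1$ lies in the stated class. Plancherel's theorem in $q$ now gives
\eqref{N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The amplitude in \eqref{N} has order $2m+1$, and its support in $(x,y)$ is a
compact subset of $\rr^4\setminus0$. The four linear forms $x_j\pm y_j$ have no
common zero there. A partition of unity in $(x,y)$ therefore gives
$N=N_1+N_2+N_3+N_4$, where the amplitude of $N_i$ has compact base support in
$\{w\ne0\}$, and $w$ is the form in row $i$ of the following table.
\[
\begin{array}{c|cccc|cc}
i&w&z&u&v&N^*\{z=u=0\}&N^*\{z=v=0\}\\ \hline
1&x_1+y_1&x_1-y_1&x_2-y_2&x_2+y_2&\Delta&C_1\\
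2&x_2+y_2&x_2-y_2&x_1-y_1&x_1+y_1&\Delta&C_2\\
3&x_2-y_2&x_2+y_2&x_1-y_1&x_1+y_1&C_1&C_3\\
4&x_1-y_1&x_1+y_1&x_2-y_2&x_2+y_2&C_2&C_3
\end{array}
\]
In each row $(u,v,w,z)$ are linear coordinates on $\rr^4$, and the last two
columns follow from \eqref{L}.

In rows 1 and 4 the phase is $\tau(rwz+uv)$, and we substitute
$\wt\tau=\tau rw$, $\rho=1/(rw)$. In rows 2 and 3 it is $\tau(wz+ruv)$, and we
substitute $\wt\tau=\tau w$, $\rho=r/w$. The Jacobians
$|\det\PD(\rho,\wt\tau)/\PD(r,\tau)|$ are $1/r$ and $1$. On the support, $r$
and $|w|$ are bounded above and bounded away from zero. So each $N_i$ becomes
an integral in $(\rho,\wt\tau)$ with phase $\wt\tau(z+\rho uv)$ and amplitude
in $S_c^{2m+1}(\rr^5)$. Theorem~\ref{thm:model} below, with $p=2m$, puts $N_i$
in the class $I^{2m,0}$ of the pair in row $i$. The smooth remainder from
Proposition~\ref{prop:kernel} can be added to any of the four terms.
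\end{proof}

It remains to treat the model integral. Let $\Lambda_0=N^*\{z=u=0\}$ and
$\Lambda_1=N^*\{z=v=0\}$. Apart from the zero section, these are linear
subspaces of $T^*\rr^4$ with a two-dimensional intersection. They therefore
meet cleanly in codimension two.

\begin{theorem}\label{thm:model}
If $b\in S_c^{p+1}(\rr^5)$, then
\[
K(u,v,w,z)=\int e^{\I\tau(z+\rho uv)}b(u,v,w,z,\rho,\tau)\D\rho\D\tau
\]
belongs to $I^{p,0}(\Lambda_0,\Lambda_1)$.
\end{theorem}

\begin{proof}
Changing $K$ by a smooth function, we may assume that $b=0$ for $|\tau|\le1$.
Fix $M$ such that $|u|,|v|,|w|,|\rho|,|\rho v|\le M$ on the support of $b$.

\smallskip
\emph{Step 1: passing to the model pair.} For $Z\in\rr^4$, with $Z'=(Z_1,Z_2)$
and $Z''=(Z_3,Z_4)$, let
\[
Tf(Z)=\int(\PD_zf)(Z_1,v,w,Z_4+vZ_2+wZ_3)\D v\D w .
\]
This is the Radon transform of $\PD_zf$ in the variables $(v,w,z)$. Its kernel
is
\[
(2\pi)^{-2}\int e^{\I(\zeta_1(Z_1-u)+\zeta_4(Z_4+vZ_2+wZ_3-z))}\,
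\I\zeta_4\D\zeta_1\D\zeta_4 ,
\]
so $T$ is an FIO of order $1+\frac22-\frac84=0$, elliptic where $\zeta_4\neq0$.
Let $\theta=(\theta_u,\theta_v,\theta_w,\theta_z)$ be dual to $(u,v,w,z)$. The
canonical relation of $T$ is given by $u=Z_1$, $z=Z_4+vZ_2+wZ_3$ and
\[
\zeta=(\zeta_1,v\zeta_4,w\zeta_4,\zeta_4),\qquad
\theta=(\zeta_1,-Z_2\zeta_4,-Z_3\zeta_4,\zeta_4).
\]
Where $\theta_z=\zeta_4\neq0$, it is the graph of the partial Legendre
transformation
\[
\chi(u,v,w,z;\theta)=\Big(u,-\frac{\theta_v}{\theta_z},
-\frac{\theta_w}{\theta_z},z+\frac{v\theta_v+w\theta_w}{\theta_z};\
\theta_u,v\theta_z,w\theta_z,\theta_z\Big),
\]
a diffeomorphism of $\{\theta_z\ne0\}$ onto $\{\zeta_4\ne0\}$. Within these
cones, $\chi$ maps
\begin{align*}
\Lambda_0=\{z=u=\theta_v=\theta_w=0\}&\quad\text{onto}\quad
\wt\Lambda_0=\{Z=0\},\\
\Lambda_1=\{z=v=\theta_u=\theta_w=0\}&\quad\text{onto}\quad
\wt\Lambda_1=\{Z''=0,\ \zeta'=0\}.
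\end{align*}
By fact (i), every covector in $WF(K)$ has the form $\tau(\rho v,\rho u,0,1)$,
so $\theta_z\ne0$ on $WF(K)$. By fact (ii), $K=ETK$ modulo a smooth function,
with $E$ of order zero and associated to $\chi^{-1}$. In view of
Definition~\ref{def:Ipl}, it suffices to show that
$TK\in I^{p,0}(\wt\Lambda_0,\wt\Lambda_1)$.

\smallskip
\emph{Step 2: computing $TK$.} The amplitude of $\PD_zK$ is
$(\I\tau+\PD_z)b$. By Fourier inversion in $u$,
\begin{equation}\label{g}
(\I\tau+\PD_z)b=\int e^{\I u\lambda}g(\lambda,v,w,z,\rho,\tau)\D\lambda ,
\end{equation}
where $g$ is a Schwartz function of $\lambda$ with values in $S^{p+2}$. Thus
\[
TK(Z)=\int e^{\I(Z_1(\lambda+\rho\tau v)+Z_2\tau v+Z_3\tau w+Z_4\tau)}\,
g\D\lambda\D v\D w\D\tau\D\rho ,
\]
with $g$ evaluated at $z=Z_4+vZ_2+wZ_3$. For fixed $\rho$ we substitute
\[
\zeta=(\lambda+\rho\tau v,\,\tau v,\,\tau w,\,\tau),\qquad
\mathrm{d}\zeta=\tau^2\D\lambda\D v\D w\D\tau .
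\]
The phase becomes $Z\cdot\zeta$, and $\lambda=\zeta_1-\rho\zeta_2$. On the
support, $|\zeta_4|\ge1$ and $|\zeta_2|,|\zeta_3|\le M|\zeta_4|$.

Let $\phi\in C_c^\infty(\rr)$ equal $1$ on $[-M-1,M+1]$. At points of the
support where $\phi(\zeta_1/\zeta_4)\ne1$, the quantities $|\zeta_1|$ and
$|\zeta|$ are comparable, and
\[
|\lambda|\ge|\zeta_1|-M|\zeta_4|\ge|\zeta_1|/(M+1).
\]
There the integrand and all its $Z$-derivatives decrease rapidly in $\zeta$.
So inserting the factor $\phi(\zeta_1/\zeta_4)$ changes $TK$ by a smooth
function. Modulo this function,
\begin{equation}\label{TK}
TK(Z)=\int e^{\I Z\cdot\zeta}c(Z,\zeta,\zeta')\D\zeta,\qquad
c(Z,\zeta,\sigma)=\int G(\sigma_1-\rho\sigma_2,\rho;Z,\zeta)\D\rho,
\end{equation}
where
\[
G(\lambda,\rho;Z,\zeta)=\frac{\phi(\zeta_1/\zeta_4)}{\zeta_4^2}\,
g\Big(\lambda,\frac{\zeta_2}{\zeta_4},\frac{\zeta_3}{\zeta_4},
Z_4+\frac{\zeta_2Z_2+\zeta_3Z_3}{\zeta_4},\rho,\zeta_4\Big).
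\]

\smallskip
\emph{Step 3: the orders.} On the support of $G$, $|\zeta_4|$ is comparable to
$\jb{\zeta}$, so the ratios $\zeta_j/\zeta_4$ are symbols of order zero there.
By the chain rule, for each $\alpha,\beta$ the functions
\[
(\lambda,\rho)\mapsto
\jb{\zeta}^{|\beta|-p}\PD_Z^\alpha\PD_\zeta^\beta G(\lambda,\rho;Z,\zeta)
\]
form a bounded subset of $\mathcal S(\rr^2)$ as $\zeta$ ranges over $\rr^4$ and
$Z$ over a compact set. They vanish for $|\rho|\geq M$. The elementary
Lemma~\ref{lem:J} in the appendix then gives
\[
\PD_Z^\alpha\PD_\zeta^\beta\PD_\sigma^\gamma c
=O\big(\jb{\zeta}^{p-|\beta|}\jb{\sigma}^{-1-|\gamma|}\big).
\]
This is \eqref{product} with $n=4$, $k=2$ and $l=0$. Since
$\int e^{\I\nu\cdot(\sigma-\zeta')}\D\nu=(2\pi)^2\delta(\sigma-\zeta')$, the
integral for $TK$ in \eqref{TK} is \eqref{GUform} with amplitude
$(2\pi)^{-2}c$.

This amplitude may also be taken to have compact support in $(Z,\nu)$. Indeed,
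by \eqref{g}, the function $\sigma\mapsto c(Z,\zeta,\sigma)$ is the Fourier
transform of a measure carried by $\{(u,-\rho u):|u|,|\rho|\le M\}$. A cutoff
in $\nu$ equal to $1$ near this compact set leaves \eqref{GUform} unchanged,
and a cutoff in $Z$ equal to $1$ on a large ball leaves $ETK$ unchanged.
\end{proof}

\begin{remark}
Formula \eqref{N} also gives the strength of each artifact. Let $L$ be one of
the maps \eqref{L}, and let $x_1x_2\ne0$. The substitution
$\xi=\tau(r(x_1+y_1),x_2+y_2)$ shows that $N(x,Ly)$ is, near $y=x$, the kernel
of a pseudodifferential operator of order $2m$ with principal symbol
\[
\frac{\pi\,\overline{a_1(r,x,\tau)}\,a_1(r,Lx,\tau)}{2|\tau x_1x_2|}
\qquad\text{at }\ \xi=(2\tau rx_1,2\tau x_2).
\]
So wherever $a_1$ is elliptic at both $x$ and $Lx$, the mirror image has the
same order as the true one.
\end{remark}

\appendix
\section{The symbol estimate}

\begin{lemma}\label{lem:J}
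Let $\mathcal S_M$ be the space of $G(\lambda,\rho)\in\mathcal S(\rr^2)$ that
vanish for $|\rho|\ge M$, and set
\[
JG(\sigma)=\int G(\sigma_1-\rho\sigma_2,\rho)\D\rho,\qquad\sigma\in\rr^2 .
\]
For each $\gamma$, $\sup_\sigma\jb{\sigma}^{1+|\gamma|}|\PD^\gamma JG(\sigma)|$
is bounded by a Schwartz seminorm of $G$.
\end{lemma}

\begin{proof}
We have
\[
|JG|\le2M\sup|G|,\qquad
|\sigma_2JG|\le\int\sup_\rho|G(\lambda,\rho)|\D\lambda,
\]
and
\begin{equation}\label{sigma1}
\sigma_1JG=J(\lambda G)+\sigma_2J(\rho G).
\end{equation}
These three relations prove the case $\gamma=0$.

Differentiation under the integral gives
\[
\PD_{\sigma_1}JG=J(\PD_\lambda G),\qquad
\PD_{\sigma_2}JG=-J\big(\PD_\lambda(\rho G)\big).
\]
The $\rho$-derivative of $G(\sigma_1-\rho\sigma_2,\rho)$ has integral zero.
This and \eqref{sigma1} give
\[
\sigma_2J(\PD_\lambda G)=J(\PD_\rho G),\qquad
\sigma_1J(\PD_\lambda G)=J\big(\lambda\PD_\lambda G+\PD_\rho(\rho G)\big).
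\]
Hence each of the operators $\PD_{\sigma_j}$ and $\sigma_i\PD_{\sigma_j}$ takes
$JG$ to $J\wt G$, where $G\mapsto\wt G$ is a continuous linear map of
$\mathcal S_M$ to itself. These operators generate an algebra that contains
$\sigma^\alpha\PD_\sigma^\gamma$ whenever $|\alpha|\le|\gamma|$. So the general
case follows from the case $\gamma=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFKNQ} G.~Ambartsoumian, R.~Felea, V.~P.~Krishnan, C.~Nolan and
E.~T.~Quinto, \emph{A class of singular Fourier integral operators in synthetic
aperture radar imaging}, J. Funct. Anal. \textbf{264} (2013), 246--269;
arXiv:1110.1149.

\bibitem{AFKNQ2} G.~Ambartsoumian, R.~Felea, V.~P.~Krishnan, C.~J.~Nolan and
E.~T.~Quinto, \emph{Singular FIOs in SAR imaging, II: Transmitter and receiver
at different speeds}, SIAM J. Math. Anal. \textbf{50} (2018), 591--621;
arXiv:1702.07397.

\bibitem{Cormack} A.~M.~Cormack, \emph{The Radon transform on a family of
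curves in the plane}, Proc. Amer. Math. Soc. \textbf{83} (1981), 325--330.

\bibitem{DUV} M.~de Hoop, G.~Uhlmann and A.~Vasy, \emph{Diffraction from
conormal singularities}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{48} (2015),
351--408; arXiv:1204.0842.

\bibitem{Felea} R.~Felea, \emph{Composition of Fourier integral operators with
fold and blowdown singularities}, Comm. Partial Differential Equations
\textbf{30} (2005), 1717--1740.

\bibitem{GrU1} A.~Greenleaf and G.~Uhlmann, \emph{Estimates for singular Radon
transforms and pseudodifferential operators with singular symbols}, J. Funct.
Anal. \textbf{89} (1990), 202--232.

\bibitem{GrU2} A.~Greenleaf and G.~Uhlmann, \emph{Composition of some singular
Fourier integral operators and estimates for restricted X-ray transforms}, Ann.
Inst. Fourier (Grenoble) \textbf{40} (1990), 443--466.

\bibitem{GU} V.~Guillemin and G.~Uhlmann, \emph{Oscillatory integrals with
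singular symbols}, Duke Math. J. \textbf{48} (1981), 251--267.

\bibitem{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators}, vols. I and IV, Springer, Berlin, 1983 and 1985.

\bibitem{KQ} V.~P.~Krishnan and E.~T.~Quinto, \emph{Microlocal aspects of
common offset synthetic aperture radar imaging}, Inverse Probl. Imaging
\textbf{5} (2011), 659--674; arXiv:1008.0687.

\bibitem{MU} R.~B.~Melrose and G.~A.~Uhlmann, \emph{Lagrangian intersection and
the Cauchy problem}, Comm. Pure Appl. Math. \textbf{32} (1979), 483--519.

\bibitem{Moon} S.~Moon, \emph{Inversion of the seismic parabolic Radon
transform and the seismic hyperbolic Radon transform}, Inverse Probl. Sci. Eng.
\textbf{24} (2016), 317--327.

\bibitem{MH} S.~Moon and J.~Heo, \emph{Inversion of the elliptical Radon
transform arising in migration imaging using the regular Radon transform}, J.
Math. Anal. Appl. \textbf{436} (2016), 138--148; arXiv:1507.06031.

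\bibitem{NC} C.~J.~Nolan and M.~Cheney, \emph{Microlocal analysis of synthetic
aperture radar imaging}, J. Fourier Anal. Appl. \textbf{10} (2004), 133--148.

\end{thebibliography}

\end{document}
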